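\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[neveradjust]{paralist}
\usepackage{hyperref}

\parskip\medskipamount

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator\disp{\mathsf{Disp}}
\def\<{\langle}
\def\>{\rangle}

\title[Uniclass automorphisms and spectral gaps]{A uniform proof of the spectral gap characterisation of uniclass automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Neyt, Parkinson and Van Maldeghem proved that an automorphism of a thick irreducible spherical building of simply laced type is uniclass exactly when it sends no point of the long root subgroup geometry to a collinear or a special point. Their proof treats the types separately and relies on the classifications of uniclass and of domestic automorphisms. We give a short proof that is the same for all types and uses no classification. It is based on the displacements of the chambers of a single panel, viewed in the reflection representation.
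\end{abstract}

\maketitle

\section*{Introduction}

The long root subgroup geometry of a spherical building links the building to abstract root subgroups \cite{Tim} and to Lie algebras \cite{CI06,CI07}. Two of its points can be in only five mutual positions, so it gives a much coarser measure of how far an automorphism moves things than the Weyl distance between chambers does. In the simply laced case this coarse measure nevertheless detects the \emph{uniclass} automorphisms, by a theorem of Neyt, Parkinson and Van Maldeghem \cite{NPVgap}. The purpose of this paper is to give an elementary proof of that theorem.

Let $(\Delta,\delta)$ be a thick irreducible spherical building of rank at least~$2$ with simply laced Coxeter system $(W,S)$. An automorphism $\theta$ of $\Delta$ determines a diagram automorphism $\sigma$, its \emph{companion automorphism}, through $\delta(C^\theta,D^\theta)=\delta(C,D)^\sigma$. One calls $\theta$ \emph{uniclass} if its \emph{displacement spectrum}
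$$
\disp(\theta)=\{\delta(C,C^\theta)\mid C\text{ a chamber of }\Delta\}
$$
lies in one $\sigma$-conjugacy class $\{y^{-1}wy^\sigma\mid y\in W\}$. These automorphisms were introduced in \cite{NPV}, where they are classified by their fixed structures.

Let $\Gamma$ be the long root subgroup geometry of $\Delta$ (see Section~\ref{sec:geom}). As in \cite{NPVgap}, automorphisms of $\Gamma$ are identified with automorphisms of $\Delta$, which need not preserve types. Two distinct points of $\Gamma$ are said to be
\begin{compactitem}
\item at \emph{distance $1$} if they are collinear;
\item at \emph{distance $2'$}, or \emph{special}, if they are not collinear and exactly one point is collinear to both.
\end{compactitem}
The remaining positions are equal, symplectic and opposite. An automorphism is a \emph{$\{1,2'\}$-kangaroo} if no point is at distance $1$ or $2'$ from its image.

\begin{theo}[{\cite[Theorem~1]{NPVgap}}]\label{thm:A}
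Let $\Delta$ be a thick irreducible spherical building of simply laced type and rank at least~$2$, and let $\theta$ be an automorphism of its long root subgroup geometry. Then $\theta$ is uniclass if, and only if, it is a $\{1,2'\}$-kangaroo.
\end{theo}

The proof in \cite{NPVgap}, which is the only earlier one known to us, determines the $\{1,2'\}$-kangaroos in each type and compares the outcome with the list in \cite{NPV}. In the exceptional types it also draws on the classification of domestic automorphisms, in particular on \cite{NPVV,PVME8}. The proof below needs only textbook facts on root systems and buildings. Collineations, dualities and trialities are handled together, and no coordinatising field appears.

The idea is to regard each displacement $w$ as the orthogonal transformation $u=w\sigma$ of the reflection representation. The kangaroo condition then says that $\<\varphi,u\varphi\>$ is even for the highest root $\varphi$. One would like to move this condition to the other roots by conjugation, but the set of displacements is not known to be closed under conjugation. A panel gives a substitute: if $u$ occurs and $s\in S$, then either $sus$ occurs, or both $su$ and $us$ do. This is enough for conditions on the skew part $u-u^{-1}$, because $u-su-us+sus$ is always self-adjoint. We show that $u-u^{-1}$ annihilates $\varphi$ for every displacement $u$, and deduce that it vanishes. Once all displacements are involutions, the uniclass property follows in a few lines. The converse reduces to a fact about projective planes.

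Several ingredients are not new. The analysis of a panel in Lemma~\ref{lem:panel} is of the kind used by Abramenko and Brown \cite[\S3]{ABdisp} and by Devillers, Parkinson and Van Maldeghem \cite{DPV}, and it parallels the reduction method of Deligne and Lusztig \cite[Theorem~1.6]{DL}. Projecting an automorphism to a residue is a standard device in the study of domesticity, see \cite{PVM}. Lemmas~\ref{lem:class} and~\ref{lem:plane} are contained in the results of \cite{NPV}, and we prove them directly. The main new step is the argument of Section~\ref{sec:if}.

\textbf{Structure of the paper---}Section~\ref{sec:pre} translates both properties into the language of roots and proves the lemma on panels. Section~\ref{sec:if} shows that $\{1,2'\}$-kangaroos are uniclass, and Section~\ref{sec:onlyif} proves the converse.

\section{Preliminaries}\label{sec:pre}

Our references for standard facts are \cite{Hum} for root systems and \cite{AB} for buildings.

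\subsection{Roots}
Let $\Phi$ be the root system of $(W,S)$, spanning the Euclidean space $V$, with simple roots $\alpha_s$, $s\in S$. We normalise so that $\<\alpha,\alpha\>=2$ for all $\alpha\in\Phi$. Then $\<\alpha,\beta\>\in\{0,\pm1\}$ for roots $\beta\neq\pm\alpha$, and $sv=v-\<v,\alpha_s\>\alpha_s$ for $v\in V$. The group $W$ is transitive on $\Phi$ and irreducible on $V$. A simple reflection $s$ permutes the positive roots other than $\alpha_s$. We also use the following fact \cite[\S1.12]{Hum}.
\begin{itemize}
\item[(D)] \emph{Each $W$-orbit in $V$ contains a dominant vector $v$. The roots orthogonal to $v$ form a root system whose base consists of the simple roots orthogonal to~$v$.}
\end{itemize}

The highest root $\varphi$ is dominant and is not simple, so $\<\alpha_s,\varphi\>\in\{0,1\}$ for all $s\in S$. We call $s$ and $\alpha_s$ \emph{polar} if this value is $1$. The non-polar elements of $S$ generate a group $K$ that fixes $\varphi$. Put
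$$
\Psi=\{\beta\in\Phi\mid\<\beta,\varphi\>=1\}.
$$

\begin{lemma}\label{lem:psi}
The set $\Psi$ is the union of the $K$-orbits of the polar simple roots. It is stable under $\beta\mapsto\varphi-\beta$, and it spans $V$.
\end{lemma}

\begin{proof}
Clearly $\Psi$ contains these orbits. Let $\beta=\sum n_s\alpha_s\in\Psi$. Then $\beta$ is positive and its polar coefficients add up to $1$. If $\beta$ is not simple, then the polar terms contribute at most $1$ to $\sum n_s\<\beta,\alpha_s\>=2$. So $\<\beta,\alpha_t\>>0$ for some non-polar $t$, and $t\beta\in\Psi$ has smaller height. The first assertion follows by induction.

The vector $\varphi-\beta$ is the reflection of $\varphi$ in $\beta$, so it is a root, and it lies in $\Psi$. Finally, the span of $\Psi$ is stable under $K$, and also under each polar $s$ because it contains $\alpha_s$. By irreducibility it equals $V$.
\end{proof}

\subsection{The long root subgroup geometry}\label{sec:geom}
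The points of $\Gamma$ are the simplices of $\Delta$ whose type is the set of polar elements of $S$, so each chamber contains exactly one point. Two distinct points are collinear if they lie in $s$-adjacent chambers for some polar $s$. The next lemma is well known (compare \cite{CI07}); we include a proof for completeness.

\begin{lemma}\label{lem:dictionary}
Let $p,q$ be the points of chambers $C,D$, and let $w=\delta(C,D)$. Then $p,q$ are at distance $1$ if, and only if, $\<\varphi,w\varphi\>=1$, and at distance $2'$ if, and only if, $\<\varphi,w\varphi\>=-1$.
\end{lemma}

\begin{proof}
We use the spherical realisation of $\Delta$, in which apartments are isometrically embedded spheres and geodesics of length less than $\pi$ are unique \cite[Chapter~12]{AB}. Identify an apartment through $C$ and $D$ with the sphere of directions in $V$, with $C$ as the fundamental chamber. The points of $\Gamma$ in this apartment are represented by the roots, with $p=\varphi$ and $q=w\varphi$.

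For polar $s$ we have $\<\varphi,s\varphi\>=1$, so collinear points are at angle $\pi/3$. Conversely, if $q\in\Psi$, then $\varphi-q=y\alpha_s$ with $y\in K$ and $s$ polar, by Lemma~\ref{lem:psi}. The $s$-adjacent chambers $yC$ and $ysC$ then have points $p$ and $q$. So collinearity means being at angle $\pi/3$.

If $\<p,q\>=2$, then $p=q$. If $\<p,q\>=-2$, then the angle is $\pi$ and no point is collinear to both. If $\<p,q\>=-1$, then the root $p+q$ is collinear to both, and it is the only such point, since any such point is the midpoint of the geodesic from $p$ to $q$. If $\<p,q\>=0$, then Lemma~\ref{lem:psi} gives $\beta\in\Psi$ with $\<\beta,q\>=1$, and the two distinct roots $\beta$ and $p+q-\beta$ are collinear to both.
\end{proof}

\subsection{Displacements as linear maps}
Fix an automorphism $\theta$ with companion automorphism $\sigma$. Let $\sigma$ act on $V$ by $\sigma\alpha_s=\alpha_{s^\sigma}$. It preserves the positive roots, fixes $\varphi$, and satisfies $\sigma w=w^\sigma\sigma$ for $w\in W$. We work in the coset $W\sigma$ of the orthogonal group of $V$ and put $\ell(w\sigma)=\ell(w)$. For $u\in W\sigma$ and $s\in S$ we have
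$$
\ell(us)>\ell(u)\iff u\alpha_s>0,\qquad \ell(su)>\ell(u)\iff u^{-1}\alpha_s>0.
$$
For chambers $C,D$ define
$$
d(C,D)=\delta(C,D^\theta)\sigma,\qquad u_C=d(C,C),
$$
and let $X=\disp(\theta)\sigma$ be the set of all $u_C$. Replacing $\theta$ by $\theta^{-1}$ replaces each $u_C$ by its inverse. From $y^{-1}wy^\sigma\sigma=y^{-1}(w\sigma)y$ and Lemma~\ref{lem:dictionary} we obtain:
\begin{compactitem}
\item $\theta$ is uniclass if, and only if, all elements of $X$ are conjugate under $W$;
\item $\theta$ is a $\{1,2'\}$-kangaroo if, and only if, $\<\varphi,u\varphi\>$ is even for all $u\in X$.
\end{compactitem}

In this notation the gate property of residues \cite[\S5.3]{AB} reads as follows.
\begin{itemize}
\item[(G)] \emph{Let $R$ be a residue of type $J$ and $E$ a chamber. The values $d(C,E)$, $C\in R$, form a coset $W_Jx$. Its shortest element $x$ is attained at a unique $A\in R$, and $d(C,E)=\delta(C,A)x$. Likewise the values $d(E,D)$, $D\in R$, form a coset $x'W_J$. Its shortest element $x'$ is attained at a unique $B\in R$, and $d(E,D)=x'\delta(B,D)$.}
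\end{itemize}
In particular, if $C$ and $D$ are $s$-adjacent and $u=u_C$, then
\begin{equation}\label{eq:adjacent}
u_D\in\{u,\,su,\,us,\,sus\}.
\end{equation}

\begin{lemma}\label{lem:panel}
Let $u\in X$ and $s\in S$.
\begin{compactenum}[$(1)$]
\item If $sus\notin X$, then $su\in X$ and $us\in X$.
\item If $u^{-1}\alpha_s>0$ and $su\notin X$, then $u\alpha_s>0$ and $sus\in X$.
\end{compactenum}
\end{lemma}

\begin{proof}
If $su=us$, then $u\alpha_s=u^{-1}\alpha_s=\pm\alpha_s$ and both statements are trivial. So let $su\neq us$, and let $x$ be a shortest element of $\{u,su,us,sus\}$. Then $x\alpha_s$ is positive and differs from $\alpha_s$, so $sx\alpha_s>0$ and $\ell(sxs)=\ell(x)+2$.

Let $P$ be the $s$-panel of a chamber with displacement $u$. By (G) there are $A,B\in P$ with $d(A,B)=x$, and for $C\in P\setminus\{A\}$ and $D\in P\setminus\{B\}$ we have
$$
d(C,B)=sx,\qquad d(A,D)=xs,\qquad d(C,D)=sxs.
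$$
Since $|P|\geq3$, it follows that
$$
\{u_C\mid C\in P\}=\begin{cases}\{x,\,sxs\}&\text{if }A=B,\\ \{sx,\,xs,\,sxs\}&\text{if }A\neq B.\end{cases}
$$
This set contains $u$. Conjugation by $s$ keeps $u$ in the set unless $A\neq B$ and $u=sxs$, in which case $su=xs$ and $us=sx$ belong to it. This proves (1). In (2) we have $\ell(su)>\ell(u)$, so $u\in\{x,xs\}$. As $sxs\in X$, the hypothesis $su\notin X$ forces $u=x$, and (2) follows.
\end{proof}

\section{Proof of the Main Result---Kangaroos are uniclass}\label{sec:if}

In this section $\theta$ is a $\{1,2'\}$-kangaroo, so $\<\varphi,u\varphi\>\in\{0,\pm2\}$ for all $u\in X$.

\begin{lemma}\label{lem:phi}
We have $u\varphi=u^{-1}\varphi$ for all $u\in X$.
\end{lemma}

\begin{proof}
If $u\varphi=\pm\varphi$, then $u^{-1}\varphi=u\varphi$. In all other cases both $u\varphi$ and $u^{-1}\varphi$ are orthogonal to $\varphi$. We first show that every $\beta\in\Psi$ has the following property:
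\begin{equation}\label{eq:star}
\text{for all }u\in X,\qquad \<\beta,u\varphi\>=1\iff\<\beta,u^{-1}\varphi\>=1.
\end{equation}

Suppose that $\beta=\alpha_s$ is a polar simple root, so that $s\varphi=\varphi-\alpha_s$. As $\theta^{-1}$ is also a $\{1,2'\}$-kangaroo, it suffices to prove the forward implication, and we may assume $\<\varphi,u\varphi\>=0$. Let $\<\alpha_s,u\varphi\>=1$. Then $\<u^{-1}\alpha_s,\varphi\>=1$, so $u^{-1}\alpha_s>0$. Also $\<\varphi,su\varphi\>=\<\varphi-\alpha_s,u\varphi\>=-1$, so $su\notin X$. By Lemma~\ref{lem:panel}(2), $u\alpha_s>0$ and $sus\in X$. We must show that $\<u\alpha_s,\varphi\>=1$. This is clear if $u\alpha_s=\alpha_s$. Otherwise $su\alpha_s>0$, and
$$
\<\varphi,sus\varphi\>=\<\varphi,su\varphi\>-\<\varphi,su\alpha_s\>\leq-1.
$$
The left side is even, so $sus\varphi=-\varphi$. This means $u\varphi-u\alpha_s=\alpha_s-\varphi$, and taking the inner product with $\varphi$ gives $\<u\alpha_s,\varphi\>=1$.

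Next suppose that $\beta$ satisfies \eqref{eq:star}, and let $t\in S$ be non-polar. For roots $\gamma,\gamma'$ write $\gamma\sim\gamma'$ if both or neither have inner product $1$ with $\beta$. Thus $g\varphi\sim g^{-1}\varphi$ for all $g\in X$. To obtain \eqref{eq:star} for $t\beta$ we need $tu\varphi\sim tu^{-1}\varphi$ for all $u\in X$. Recall that $t\varphi=\varphi$. If $tut\in X$, we take $g=tut$. If not, then $tu,ut\in X$ by Lemma~\ref{lem:panel}(1), and taking $g=tu$, $u$, $ut$ in turn gives
$$
tu\varphi\sim u^{-1}\varphi\sim u\varphi\sim tu^{-1}\varphi.
$$
By Lemma~\ref{lem:psi}, \eqref{eq:star} now holds for all $\beta\in\Psi$.

Finally, let $u\in X$ with $\<\varphi,u\varphi\>=0$, and let $\beta\in\Psi$. The numbers $\<\beta,u\varphi\>$ and $\<\beta,u^{-1}\varphi\>$ lie in $\{0,\pm1\}$. By \eqref{eq:star} for $\beta$, if one of them is $1$ then so is the other. By \eqref{eq:star} for $\varphi-\beta$, the same holds for $-1$. So they are equal. Since $\Psi$ spans $V$, we get $u\varphi=u^{-1}\varphi$.
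\end{proof}

\begin{lemma}\label{lem:involution}
We have $u^2=1$ for all $u\in X$.
\end{lemma}

\begin{proof}
For an orthogonal map $g$ put $\omega(g)=g-g^{-1}$, which is $g$ minus its adjoint. For $u\in X$ and $s\in S$ the map
$$
u-su-us+sus=(1-s)u(1-s)=\<\alpha_s,u\alpha_s\>(1-s)
$$
is self-adjoint. Hence
\begin{equation}\label{eq:skew}
\omega(sus)=\omega(su)+\omega(us)-\omega(u).
\end{equation}
Let $U\subseteq V$ be the intersection of the kernels of all $\omega(u)$, $u\in X$. For $u\in X$ and $s\in S$ the map $\omega(sus)=s\,\omega(u)s$ vanishes on $U$. Indeed, this is clear if $sus\in X$, and otherwise it follows from Lemma~\ref{lem:panel}(1) and \eqref{eq:skew}. So $\omega(u)$ vanishes on $sU$, which shows that $U$ is $W$-invariant. Since $\varphi\in U$ by Lemma~\ref{lem:phi}, we have $U=V$.
\end{proof}

\begin{prop}\label{prop:if}
The automorphism $\theta$ is uniclass.
\end{prop}

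\begin{proof}
Let $u\in X$ and $s\in S$. If $su\in X$, then $u^2=(su)^2=1$, so $sus=u$. Together with Lemma~\ref{lem:panel}(1) this shows that $sus\in X$ in all cases. Thus $X$ is closed under conjugation by $W$. As $W$ is transitive on $\Phi$, it follows that $\<\alpha,u\alpha\>$ is even for all $u\in X$ and all $\alpha\in\Phi$.

Now suppose that $u$ and $su$ both lie in $X$. We saw that $s$ then commutes with $u$, so $u^{-1}\alpha_s=\pm\alpha_s$. Choose $t\in S$ with $\<\alpha_s,\alpha_t\>=-1$. Then
$$
\<\alpha_t,su\alpha_t\>-\<\alpha_t,u\alpha_t\>=\<\alpha_s,u\alpha_t\>=\<u^{-1}\alpha_s,\alpha_t\>=\mp1,
$$
although both terms on the left are even. So for $u\in X$ neither $su$ nor its conjugate $us$ lies in $X$. By \eqref{eq:adjacent}, adjacent chambers have conjugate displacements, and the result follows because $\Delta$ is gallery connected.
\end{proof}

\section{Proof of the Main Result---Uniclass automorphisms are kangaroos}\label{sec:onlyif}

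In this section $\theta$ is uniclass. All elements of $X$ then have the same determinant, so $su\notin X$ whenever $u\in X$ and $s\in S$.

\begin{lemma}\label{lem:class}
The set $X$ is closed under conjugation by $W$, and $u^2=1$ for all $u\in X$.
\end{lemma}

\begin{proof}
The first assertion follows from Lemma~\ref{lem:panel}(1). Suppose that $u\alpha\neq u^{-1}\alpha$ for some $u\in X$ and $\alpha\in\Phi$. The vector $v=u^{-1}\alpha-u\alpha$ satisfies
$$
\<v,\alpha\>=0,\qquad\<v,u^{-1}\alpha\>>0,\qquad\<v,u\alpha\><0.
$$
Perturb $v$ inside $\alpha^\perp$, keeping these inequalities, so that $\pm\alpha$ are the only roots orthogonal to it. By (D) there is $w\in W$ with $wv$ dominant and $w\alpha=\pm\alpha_s$ for some $s\in S$. Replacing $w$ by $sw$ if necessary, we have $w\alpha=\alpha_s$. Then $g=wuw^{-1}\in X$ satisfies $g^{-1}\alpha_s>0$ and $g\alpha_s<0$, contrary to Lemma~\ref{lem:panel}(2).
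\end{proof}

\begin{lemma}\label{lem:plane}
In a thick projective plane, every collineation maps some flag to a flag at even gallery distance, and every duality maps some flag to a flag at odd gallery distance.
\end{lemma}

\begin{proof}
Suppose that a collineation $\eta$ moves every flag an odd distance. Then no flag is fixed. Hence there is at most one fixed point and at most one fixed line, since two fixed points span a fixed line, and dually. If $p\neq p^\eta$, then the line $L=pp^\eta$ is fixed, as otherwise $(p,L)$ is at distance $2$ from its image. So all points but at most one lie on a single line, which is absurd.

Suppose that a duality $\eta$ moves every flag an even distance. Call a point or line \emph{absolute} if it is incident with its image; an element is absolute if, and only if, its image is. No flag $(p,L)$ is opposite its image $(L^\eta,p^\eta)$, so at least one of $p,L$ is absolute. If both are, then the points $p,L^\eta$ lie on both lines $L,p^\eta$. The two flags then share an element, so they are equal and $p=L^\eta$. Thus absolute lines exist, and each has only one absolute point.

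Choose distinct non-absolute points $q,r$ on an absolute line. The lines $q^\eta,r^\eta$ are not absolute, so all their points are absolute. A line through $q$ that avoids the point $q^\eta\cap r^\eta$ therefore contains two absolute points. But this line is absolute because $q$ is not, a contradiction.
\end{proof}

\begin{prop}\label{prop:onlyif}
The automorphism $\theta$ is a $\{1,2'\}$-kangaroo.
\end{prop}

\begin{proof}
Suppose that $\<\varphi,u\varphi\>=\pm1$ for some $u\in X$. Since $u^2=1$, the map $u$ interchanges $\varphi$ and $u\varphi$. So it acts with determinant $-1$ on the plane $H$ they span, and $\Phi\cap H$ has type $\mathsf{A}_2$. Apply (D) to a vector of $H^\perp$ that is orthogonal to no root outside $H$. After conjugating $u$ and moving $H$ accordingly, we may assume that $\Phi\cap H$ has base $\{\alpha_s,\alpha_t\}$, and $u$ still lies in $X$ by Lemma~\ref{lem:class}. Put $J=\{s,t\}$ and note that $u$ normalises $W_J$.

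Let $R$ be the residue of type $J$ of a chamber with displacement $u$. It is a thick projective plane, and $d$ maps $R\times R$ to $W_JuW_J=W_Ju=uW_J$. The shortest element $x$ of this coset preserves the positive roots in $H$, so it permutes $\{\alpha_s,\alpha_t\}$. By (G), the condition $d(D^\eta,D)=x$ defines a bijection $\eta\colon R\to R$, and for $D,E\in R$ we have
$$
\delta(D^\eta,E^\eta)\,x=d(D^\eta,E)=x\,\delta(D,E),\qquad u_D=\delta(D,D^\eta)\,x.
$$
By the first formula, $\eta$ is a collineation of $R$ if $\det(x|_H)=1$, and a duality if $\det(x|_H)=-1$.

For $D\in R$ the map $u_D\in W_Ju$ agrees with $u$ on $H^\perp$ and has the same determinant as $u$ on $V$. Hence $\det(u_D|_H)=-1$. By the second formula, $\delta(D,D^\eta)$ has odd length for all $D$ if $\eta$ is a collineation, and even length for all $D$ if $\eta$ is a duality. Both contradict Lemma~\ref{lem:plane}.
\end{proof}

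Propositions~\ref{prop:if} and~\ref{prop:onlyif} together prove Theorem~\ref{thm:A}.

\begin{remark}
Thickness enters only through Lemmas~\ref{lem:panel} and~\ref{lem:plane}. It cannot be dropped: a reflection of the thin building of type $\mathsf{A}_2$ is uniclass, yet maps some point of $\Gamma$ to a collinear one. The theorem also fails for diagrams that are not simply laced, by the examples in \cite{NPVgap}.
\end{remark}

\end{document}
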